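\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\psib}{\bar\psi}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Loc}{Loc}

\title{Construction of the Non-commutative\\ Chiral Gross--Neveu Model}
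\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct non-perturbatively the massive chiral Gross--Neveu and Thirring models on the Moyal plane, for any number of colours and small renormalized coupling. The volume and ultraviolet cut-offs are removed at fixed non-commutativity, without a harmonic term. The limit is interacting and asymptotically free. The logarithmic UV/IR singularity of the perturbative four-point function is resummed into a continuous function, which we compute to leading order. The main tool is an operator norm bound which takes the place of Gram's inequality.
\end{abstract}

\section{Introduction}

The Feynman graphs of a field theory on Moyal space are ribbon graphs. The non-planar ones exchange their ultraviolet divergences for singularities at exceptional momenta, and this UV/IR mixing \cite{MRS} usually ruins renormalization. Grosse and Wulkenhaar cured it in the $\Phi^4_4$ model with a harmonic potential \cite{GW}. Vignes-Tourneret then showed that the orientable Gross--Neveu model on the Moyal plane is renormalizable to all orders, with or without the analogous term \cite{VT}. Some mixing survives in this model. Planar four-point graphs with two broken faces diverge logarithmically at zero momentum transfer, and no Moyal counterterm removes these \emph{critical} components. At one loop the model is asymptotically free, and the flow preserves two lines of couplings, the chiral Gross--Neveu line and the Thirring line \cite{LVW}.

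All this concerns formal power series. The commutative Gross--Neveu model was constructed long ago \cite{GK,FMRS}, see also \cite{DR,Du}, and its Moyal version was proposed in \cite{RV,VT} as the natural first target of a non-commutative constructive programme. The constructions on Moyal space that we have found in the literature treat instead the super-renormalizable $\Phi^4_2$ model \cite{Wa,SWW}, or the planar sector of $\Phi^4_4$ \cite{GHW}. There are two obstacles. The first was identified in \cite{RV}. Fermionic expansions converge because of Gram's inequality, but in a matrix model this inequality costs two index sums per vertex where power counting allows one. The loop vertex expansion \cite{Ri} was devised for the corresponding bosonic problem. The second obstacle is that the unsubtracted logarithms have to be resummed, and this may fail: for Majorana fermions they make the large $N$ limit trivial \cite{ADS}.

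In this paper we construct the translation invariant model on both stable lines, for every number of colours including one (Theorem~\ref{main}). The proof rests on three observations.

First, realize the Grassmann variables as operators on Fock space and the Moyal product as an operator product. The free field cut off at momentum $\La$ is then an operator of norm $O(\La^{1/2})$, uniformly in the volume. This is the same size as in the commutative theory. A tree of vertices is a product of operators, so the tree expansion converges with the right power counting, all genera included.

Second, an operator norm does not tell which graphs are planar, so locality must come from elsewhere. We obtain it from the invariance of the interaction under right multiplication of each chirality by a plane wave. This reduces the dangerous four-point terms to a function of one momentum.

Third, the critical part of this function is as large as the running coupling, but it is concentrated near zero momentum transfer. It is small in $L^2$, and the one-loop flow only sees its $L^2$ norm.

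The representation of Grassmann fields by bounded operators goes back to \cite{OS}. It was used to define norms for commutative fermionic theories in \cite{ABDG,DFG}, and by Duch for the Gross--Neveu model \cite{Du}. Our norm is a non-commutative relative of these. Norms of finite matrices with fermionic entries are studied by Shlyakhtenko \cite{Sh}, and the computation behind Lemma~\ref{casimir} is classical \cite{PP}. Running propagators and Wick ordering are standard tools \cite{BG,Sa}.

Section~\ref{sec:model} defines the model and states the theorem. Section~\ref{sec:op} proves the operator bound and the convergence of the tree expansion. Section~\ref{sec:pc} derives the power counting. Section~\ref{sec:ren} controls the flow and removes the cut-offs. Two short arguments are left to the appendices.

\section{Model and notations}\label{sec:model}

We write $e_p(x)=e^{ip\cdot x}$, $p\wedge q=p_1q_2-p_2q_1$ and $\int_p=\int d^2p/(2\pi)^2$. The closed disc of radius $\La$ is $B(\La)$. For $\theta>0$ the Moyal product is given by
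\[
 e_p\star e_q=e^{-\frac i2\theta\,p\wedge q}\,e_{p+q}.
\]
The fields $\psi_\pm$ are $N\times N'$ matrices of Grassmann variables and the fields $\psib_\pm$ are $N'\times N$ matrices. The sign is the chirality. We take the mass as unit of momentum, so that $\theta$ stands for $\theta m^2$.

\paragraph{Propagator}
In the basis of chiralities, the massive and massless Dirac operators have the symbols
\[
 D(p)=\begin{pmatrix}d_+(p)&1\\1&d_-(p)\end{pmatrix},\qquad
 D^0(p)=\begin{pmatrix}d_+(p)&0\\0&d_-(p)\end{pmatrix},\qquad d_\pm(p)=i(p_1\pm ip_2).
\]
Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B(1/2)$ and supported in $B(1)$. Set $\La_j=16^j$ and $\chi_j(p)=\chi(p/\La_j)$. With ultraviolet cut-off $\rho$, the propagator $\langle\psi\psib\rangle$ has symbol $\chi_\rho D^{-1}$.

The volume cut-off is a torus of side $L$. We collect the entries of $\psi_\pm,\psib_\pm$ into components $\phi^\alpha=\sum_p\phi^\alpha(p)e_p$, with $p\in(2\pi/L)\mathbb Z^2$. A \emph{covariance} is a matrix function with $C^{\alpha\beta}(p)=-C^{\beta\alpha}(-p)$. The Gaussian expectation $\E_C$ is defined by Wick's rule and
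\[
 \E_C\,\phi^\alpha(p)\phi^\beta(q)=L^{-2}\delta_{p+q,0}\,C^{\alpha\beta}(p).
\]
We identify a covariance with the symbol of $\langle\psi\psib\rangle$. Only finitely many modes are involved.

\paragraph{Interactions}
Let $J_\pm=\psi_\pm\star\psib_\pm$. The bare interaction is
\begin{equation}\label{bare}
 V_\rho=\lambda\int\tr(J_+\star J_-)+\int\tr\big(\mu_+\psib_+\psi_-+\mu_-\psib_-\psi_+\big).
\end{equation}
For $N'=1$ the quartic term is
\[
 -\frac\lambda4\int\Big[(\psib\star\psi)\star(\psib\star\psi)-(\psib\star\gamma_5\psi)\star(\psib\star\gamma_5\psi)\Big],
\]
with $\psi=(\psi_+,\psi_-)^t$, $\psib=(\psib_-,\psib_+)$ and $\gamma_5=\mathrm{diag}(1,-1)$. This is the chiral Gross--Neveu model with $N$ colours. For $N=1$ it is the Thirring model with $N'$ colours. (The order of the factors in the currents is immaterial: reversing it changes the sign of $\theta$, and a reflection restores it.) These are the two stable lines of \cite{LVW} at $\Omega=0$, where $\Omega$ is the strength of the harmonic term of \cite{VT}. The quadratic terms are the two mass counterterms $\psib\psi$ and $\psib\gamma_5\psi$.

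A \emph{potential} is a sum $V=\sum_{n=2,4,\dots}V^{(n)}$, where
\begin{equation}\label{pot}
 V^{(n)}=\frac{L^2}{n!}\sum_{p_1+\dots+p_n=0}v^{(n)}_{\alpha_1\dots\alpha_n}(p_1,\dots,p_n)\,\phi^{\alpha_1}(p_1)\cdots\phi^{\alpha_n}(p_n).
\end{equation}
We identify it with its antisymmetric kernels, which contain the Moyal phases and are defined for all real momenta of zero sum. Constant terms are dropped. A symbol $\sigma$ is identified with the potential $\int\tr\psib\,\sigma(-i\partial)\psi$.

The connected Schwinger functions $s_n^{\rho,L}$ are the kernels, in the sense of \eqref{pot}, of
\[
 \cW(\zeta)=\log\frac{\E_{\chi_\rho D^{-1}}\,e^{-V_\rho(\phi)+\int\zeta\phi}}{\E_{\chi_\rho D^{-1}}\,e^{-V_\rho(\phi)}} .
\]
The amputated four-point function is $-\cW^{(4)}$, written as a function of the free field $D^{-1}\zeta$ created by the source.

\begin{thm}\label{main}
Let $\theta>0$ and $N,N'\ge1$. There are $g_0,K>0$ such that, for $0<g\le g_0$, one can choose real bare parameters $\lambda(\rho),\mu_\pm(\rho)$ with the following properties.
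\begin{enumerate}
\item[(i)] For fixed $\rho$ and large $L$ the partition function is non-zero. There are continuous functions $s_n^\rho$ such that $s_n^{\rho,L}-s^\rho_n\to0$ as $L\to\infty$, uniformly on the lattice points of every compact set.
\item[(ii)] As $\rho\to\infty$, $s_n^\rho$ converges to a continuous function $s_n$, uniformly on compact sets, exceptional momenta included. Moreover
\[
 |s_n(p)|\le n!\,\big(K(1+\max_i|p_i|)\big)^{Kn}.
\]
The $s_n$ define tempered distributions, invariant under translations, rotations and $U(N)\times U(N')$.
\item[(iii)] The theory is asymptotically free: $\lambda(\rho)\log\La_\rho\to2\pi/N$.
\item[(iv)] For $|p_i|\le1/2$, the limiting two-point function is $D^{-1}+O(g^{1/2})$. The limiting amputated four-point function differs by $O(g^{3/2})$, uniformly in these momenta, from the kernel of
\begin{equation}\label{four}
 g\int\tr(J_+\star J_-)-\frac1N\int_q\big(g-\bar g(q)\big)\,\tr\hat J_+(-q)\,\tr\hat J_-(q),
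\end{equation}
where $\hat J_\pm(q)=\int e_{-q}J_\pm$ and
\[
 \bar g(q)=\Big(\frac1g+\frac N{2\pi}\log_+\frac1{\theta|q|}\Big)^{-1},\qquad \bar g(0)=0.
\]
\end{enumerate}
\end{thm}

By (iv) the limit is not Gaussian and has a Moyal vertex. The second term of \eqref{four} has two broken faces. Its expansion starts with the coefficient $-\frac{g^2}{2\pi}\log_+(1/\theta|q|)$, which is the divergence of the critical one-loop graph. In the full theory this coefficient stays bounded and saturates at $-g/N$.

\paragraph{Multi-scale analysis}
For covariances $C,C'$ we set
\[
 \cL_CV(\phi)=\E_CV(\phi+\xi),\qquad \cR_CV(\phi)=-\log\E_Ce^{-V(\phi+\xi)},\qquad \cS_{C,C'}=\cL_{C'}\cR_C\cL_{-C},
\]
where $\xi$ is the integrated field. Part of the self-energy will be moved into the propagator. Given symbols $\sigma_j$ on $B(\La_j)$, for $0\le j\le\rho$, put $C_{\le j}[\sigma]=\chi_j(D+\chi_j\sigma)^{-1}$ and
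\[
 C_j=C_{\le j}[\sigma_j]-C_{\le j-1}[\sigma_j]\quad(j\ge1),\qquad C_0=C_{\le0}[\sigma_0],\qquad C_{-1}=0.
\]
For $j\ge1$,
\begin{equation}\label{slice}
 C_j=(D+\chi_j\sigma_j)^{-1}(\chi_j-\chi_{j-1})\,D\,(D+\chi_{j-1}\sigma_j)^{-1}
\end{equation}
is supported in $\La_{j-1}/2\le|p|\le\La_j$.

Suppose $\sigma_\rho=0$, and define $V_{j-1}=\cR_{C_j}V_j-(\sigma_{j-1}-\sigma_j)$. Integrate the slice $C_j$, then absorb $\sigma_{j-1}-\sigma_j$ into the remaining Gaussian. If $\cO$ involves only momenta in $B(\La_{j-1}/2)$, this gives
\begin{equation}\label{exact}
 \E_{C_{\le j}[\sigma_j]}\big(e^{-V_j}\cO\big)=c_j\,\E_{C_{\le j-1}[\sigma_{j-1}]}\big(e^{-V_{j-1}}\cO\big).
\end{equation}
The constant $c_j$ is $\E_{C_j}e^{-V_j}$ times a ratio of determinants of the matrices $D+\chi_{j-1}\sigma_{j-1}$ and $D+\chi_{j-1}\sigma_j$. We follow the potentials $\hat V_j=\cL_{C_j}V_j$, which are Wick ordered with respect to the next slice to be integrated. They obey
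\begin{equation}\label{flow}
 \hat V_{j-1}=\cS_j(\hat V_j)-(\sigma_{j-1}-\sigma_j),\qquad \cS_j=\cS_{C_j,C_{j-1}}.
\end{equation}
We also need massless slices $C^0_j$. They are defined for all $j\ge0$ by \eqref{slice} with $D^0$ in place of $D$. We set $\cS_j^0=\cS_{C^0_j,C^0_{j-1}}$.

\section{From Pauli's principle to operator bounds}\label{sec:op}

\subsection{The free field}

On $L^2(\R)$ let $X_1=x$, $X_2=-i\theta\partial_x$ and $U_p=e^{ip\cdot X}$. The $U_p$ multiply like the $e_p$. The translation $\tau_x:U_p\mapsto e^{ip\cdot x}U_p$ is conjugation by a Weyl operator. We use Moyal's orthogonality relations in the two forms
\begin{equation}\label{moyal}
 \int_p\overline{\langle k|U_p|l\rangle}\langle k'|U_p|l'\rangle=\frac{\delta_{kk'}\delta_{ll'}}{2\pi\theta},
 \qquad \int d^2x\,\tau_x(A)=2\pi\theta\,\Tr A .
\end{equation}
Here $|k\rangle$ is the oscillator basis, $A$ is trace class, and the last integral is weak. A \emph{CAR family} is a family of annihilation operators of orthonormal fermionic modes.

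\begin{lemma}\label{casimir}
If $(a_{kl})_{0\le k,l<d}$ is a CAR family, then $\big\|\sum_{k,l}|k\rangle\langle l|\otimes a_{kl}\big\|^2\le2d-1$.
\end{lemma}

The proof is in Appendix~\ref{app:cas}. Treating the entries separately would give $d^2$. The next lemma transfers this gain to the Moyal plane, where a field of momentum $\La$ is a band matrix with blocks of size $\theta\La^2$.

\begin{lemma}\label{key}
For every $\La>0$ there is $L_0(\La)$ with the following property. If $L\ge L_0(\La)$, $(a_p)$ is a CAR family indexed by the lattice points of $B(\La)$, and $f$ is any function, then
\[
 A_f=\frac1L\sum_pf(p)\,U_p\otimes a_p\qquad\text{satisfies}\qquad\|A_f\|\le2\,(\La^2+\theta^{-1})^{1/2}\sup|f|.
\]
\end{lemma}

\begin{proof}
Let $d=\lceil3\theta\La^2\rceil$ and let $\Pi$ project on the states $|0\rangle,\dots,|d-1\rangle$. We first bound one block. We have
\[
 \Pi A_f\Pi=\sum_{k,l<d}|k\rangle\langle l|\otimes\sum_ph_{kl}(p)a_p,\qquad h_{kl}(p)=L^{-1}f(p)\langle k|U_p|l\rangle .
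\]
The Gram matrix of the $h_{kl}$ is at most $\sup|f|^2$ times its value for $f=1$. The latter is a Riemann sum. By \eqref{moyal} its limit is at most $1/2\pi\theta$, so it is at most $1/6\theta$ for large $L$.

Vectors whose Gram matrix is at most $1$ are the orthogonal projections of orthonormal vectors of a larger space. On Fock space, this projection amounts to taking the vacuum expectation in the additional modes, which does not increase norms. Lemma~\ref{casimir} therefore gives
\begin{equation}\label{block}
 \|\Pi A_f\Pi\|\le(d/3\theta)^{1/2}\sup|f|\le(\La^2+\theta^{-1})^{1/2}\sup|f| .
\end{equation}
The same bound holds with $\tau_x(\Pi)$ in place of $\Pi$, since a translation only changes the phase of $f$.

We now glue the blocks. Let $Q=\sum_{k<d}(1-k/d)|k\rangle\langle k|$ and $c^{-1}=2\pi\theta\Tr Q^2$. By \eqref{moyal}, $c\int\tau_x(Q)^2d^2x=1$ and
\[
 c\int d^2x\,\tau_x(Q)U_p\tau_x(Q)=\omega(p)U_p,\qquad
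 \omega(p)=\frac{\Tr(QU_pQU_p^*)}{\Tr Q^2}=1-\frac{\|[Q,U_p]\|_2^2}{2\Tr Q^2}.
\]
Here $\Tr Q^2\ge d/3$ and
\[
 \|[Q,U_p]\|_2^2\le\|[Q,p\cdot X]\|_2^2=\theta|p|^2\sum_{k<d}\frac{k+1}{d^2}\le\theta|p|^2 .
\]
Hence $\omega\ge1/2$ on $B(\La)$, and $A_f=c\int d^2x\,\tau_x(Q)A_{f/\omega}\tau_x(Q)$. Since $Q=Q\Pi$, the Cauchy--Schwarz inequality gives $\|A_f\|\le\sup_x\|\tau_x(\Pi)A_{f/\omega}\tau_x(\Pi)\|$. Now apply \eqref{block}.
\end{proof}

\subsection{The norms}\label{sec:norms}

An \emph{operator field} is a finite sum $\Phi=\sum_pU_p\otimes\varphi(p)$. The momenta are arbitrary real vectors, and the coefficients act on an arbitrary finite-dimensional Hilbert space. The field is \emph{carried by} $B(\La)$ if all its momenta lie there.

The multiplier norm $\|f\|_{\cM(\La)}$ is the supremum of $\|\sum_pf(p)U_p\otimes\varphi(p)\|$ over fields of norm $1$ carried by $B(\La)$. We write $\cM$ for $\cM(\infty)$. For matrix valued $f$ we sum over the entries. This norm is submultiplicative and dominates $\sup_{B(\La)}|f|$. It is unchanged if $f$ is reflected or multiplied by $e^{ip\cdot x}$. Multiplying $\Phi$ by a Weyl operator shows that $\|f(\cdot-k)\|_{\cM(\La)}\le\|f\|_{\cM(\La+|k|)}$. Cutting $f$ off and expanding it in characters gives
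\begin{equation}\label{mikhlin}
 \|f\|_{\cM(\La)}\le\mathrm{const}\,\max_{|\nu|\le3}\La^{|\nu|}\sup_{B(2\La)}|\partial^\nu f| .
\end{equation}
If $f$ is supported in $B(\La)$, the right side also bounds $\|f\|_{\cM}$.

Consider now fields with components $\Phi^\alpha$, and put $\|\Phi\|=\max_\alpha\|\Phi^\alpha\|$. A family of such fields is \emph{odd} if any two of its coefficients, equal or not, anticommute. The \emph{force} of $V^{(n+1)}$ is the symmetric multilinear map on odd families
\[
 F_\alpha(\Phi_1,\dots,\Phi_n)=\frac1{n!}\sum v^{(n+1)}_{\alpha\alpha_1\dots\alpha_n}(-p,p_1,\dots,p_n)\;U_p\otimes\varphi_1^{\alpha_1}(p_1)\cdots\varphi_n^{\alpha_n}(p_n),
\]
where $p=p_1+\dots+p_n$. Let $|V^{(n+1)}|_\La$ be the supremum of $\max_\alpha\|F_\alpha\|$ over odd families of fields of norm at most $1$ carried by $B(\La)$. For $h>0$ set
\[
 \|V\|_{\La,h}=\sum_nh^n\,|V^{(n+1)}|_\La .
\]
The force of a Moyal vertex is a sum of operator products of the $\Phi_i^\alpha$, so its norm is bounded independently of $\La$. We note three further facts.
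\begin{itemize}
\item Take $\Phi_i=U_{p_i}\otimes a_i$, with a CAR family $(a_i)$. This gives $|v^{(n+1)}|\le n!\,|V^{(n+1)}|_\La$ whenever all momenta but one lie in $B(\La)$.
\item Any operator field becomes odd after tensoring with one annihilation operator. So for a quadratic potential $|\cdot|_\La$ is equivalent to the multiplier norm.
\item A smooth kernel, divided by the phase of $U_{p_1}\cdots U_{p_n}$ and cut off, is a superposition of characters. Its force is then a superposition of products $\tau_{x_1}\Phi_1\cdots\tau_{x_n}\Phi_n$. So $|V^{(n+1)}|_\La$ is bounded by a $C^l$ norm of the kernel on a compact set.
\end{itemize}
All our spaces of potentials and symbols are completions of spaces of smooth ones, modulo those of norm zero. Their elements have continuous kernels. Identities and bounds are proved for smooth polynomial potentials and smooth covariances, and extend by continuity.

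We also allow additional source components $\zeta$. They have zero covariance and are carried by a disc of their own. This changes nothing in the present section.

\subsection{The tree expansion}

Expand $\cR_CV$ in powers of $V$. The forest formula \cite{BK,AR} writes the term of order $n$ as
\begin{equation}\label{tree}
 \frac{(-1)^{n-1}}{n!}\sum_T\int_{[0,1]^{n-1}}dt\;\E_{x^T(t)\otimes C}\Big[\prod_{\{a,b\}\in T}\mathsf C_{ab}\prod_{a=1}^nV(\phi+\xi_a)\Big].
\end{equation}
The sum is over trees on $\{1,\dots,n\}$, with one parameter $t_l$ per line. The operator $\mathsf C_{ab}$ contracts a field of the factor $a$ with a field of the factor $b$, using $C$. The entry $x^T_{ab}(t)$ is the smallest parameter on the path from $a$ to $b$, and $x^T_{aa}=1$. The matrix $x^T(t)$ is positive semi-definite.

For external momenta off the lattice we take \eqref{tree} as a definition. The lines produced by the expectation carry lattice momenta, and the momenta of the tree lines are fixed by conservation. We call the resulting map $\cR^L_C$, and define $\cL_C^L$ and $\cS^L$ likewise. As $L\to\infty$ the lattice sums become integrals. Each connected graph then has total weight one, by the forest formula again. From now on $\cL_C$, $\cR_C$ and $\cS$ denote these infinite volume sums of connected Feynman graphs.

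\begin{lemma}\label{treelemma}
Let $C$ be supported in $B(\La)$, and put
\[
 c=\max_\alpha\sum_\beta\|C^{\alpha\beta}\|_\cM,\qquad \kappa=2(\La^2+\theta^{-1})^{1/2}(\La^{-1/2}+c\La^{1/2}).
\]
Let $h,h'>0$. The following hold for $L\ge L_0(\La)$ and for $L=\infty$.
\begin{enumerate}
\item[(a)] $\|\cL^L_CV-V\|_{\La,h}\le\|V\|_{\La,h+\kappa}-\|V\|_{\La,h}$.
\item[(b)] If $c\,\|V\|_{\La,h+\kappa+h'}\le h'$, the series for $\cR^L_CV$ converges absolutely and
\[
 \|\cR^L_CV\|_{\La,h}\le\|V\|_{\La,h+\kappa+h'} .
\]
For finite $L$ we have $\E_Ce^{-V}\ne0$, and on lattice momenta the series sums to the finite Grassmann integral.
\end{enumerate}
Under these hypotheses $\cL_C^LV\to\cL_CV$ and $\cR_C^LV\to\cR_CV$ in $\|\cdot\|_{\La,h}$.
\end{lemma}

\begin{proof}
Let $L$ be finite, and fix $T$ and $t$. Write $x^T_{ab}=u_a\cdot u_b$ with real unit vectors $u_a$. Take a Fock space with modes labelled by a basis of the span of the $u_a$, a component $\alpha$, and a lattice point of $B(\La)$. Set
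\[
 \xi_a^\alpha(p)=\frac1L\Big(\La^{-1/2}a^*(u_a,\alpha,p)+\La^{1/2}\sum_\beta C^{\alpha\beta}(p)\,a(u_a,\beta,-p)\Big).
\]
These operators anticommute, because $C^{\alpha\beta}(p)=-C^{\beta\alpha}(-p)$. Their vacuum expectation is $\E_{x^T\otimes C}$. By Lemma~\ref{key}, the field $\Xi_a=\sum_pU_p\otimes\xi_a(p)$ has norm at most $\kappa$.

Given an odd family of external fields, tensor its coefficients with the parity operator of this Fock space. Its norms do not change, and together with the $\Xi_a$ it forms an odd family. The expectation in \eqref{tree} is now a compression to the vacuum, which does not increase norms.

Taking the force of \eqref{tree} selects a root in $T$. Let $F$ be the force of $V$. Up to signs, the expression to be compressed is computed from the leaves to the root by
\[
 F_a=F^{[d]}(\Phi+\Xi_a)\big[CF_{b_1},\dots,CF_{b_d}\big],
\]
where $b_1,\dots,b_d$ are the children of $a$, and $F^{[d]}$ is the $d$-th derivative of $F$. Each $CF_b$ is carried by $B(\La)$ and has norm at most $c\|F_b\|$. Its coefficients are odd polynomials in anticommuting operators, so the definition of $|\cdot|_\La$ applies at every vertex.

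Put $f(x)=\|V\|_{\La,x}$. Degree by degree in the external fields, the sum over rooted trees is then majorized by
\[
 \sum_n\frac1{n!}\sum_{T\text{ rooted}}c^{\,n-1}\prod_af^{(d_a)}(h+\kappa),
\]
where $d_a$ is the number of children of $a$. This series is the smallest solution of $y=f(h+\kappa+cy)$. It is at most $f(h+\kappa+h')$ if $cf(h+\kappa+h')\le h'$. This proves the bound in (b). The tree with one vertex gives (a).

For the vacuum terms, the root carries $V$ instead of $F$. On lattice fields, $V^{(n+1)}$ is $L^2/(n+1)$ times the zero Fourier coefficient of $\sum_\alpha\Phi^\alpha F_\alpha$. Extracting this coefficient is an average over translations, hence a contraction. So the Taylor series of $\log\E_Ce^{-zV}$ converges for $|z|\le1$. Its exponential is the polynomial $\E_Ce^{-zV}$, which therefore does not vanish at $z=1$. The same identity of power series, with the external field, identifies the sum of \eqref{tree}.

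Finally, for smooth data each term is a Riemann sum of a smooth compactly supported function of the loop momenta. It converges with all its derivatives, hence in norm. The majorants do not depend on $L$. They therefore hold for $L=\infty$, and convergence extends to the whole series and to the completions.
\end{proof}

\section{Power counting}\label{sec:pc}

Below, $R$ is a large constant to be fixed. The letter $K_0$ denotes constants depending only on $\theta,N,N',\chi$, and $K$ denotes constants which may also depend on $R$. None depends on the scales, the cut-offs or $g$.

\subsection{Shifts}

We call a potential \emph{invariant} if it is invariant under rotations, acting on spinors as usual, and under $U(N)\times U(N')$. We call it \emph{chiral} if in addition $U(N')$ may act independently on the two chiralities. The same words apply to covariances.

For $k=(k_+,k_-)\in\R^4$ define the shifted potential
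\[
 V^k(\psi_\pm,\psib_\pm)=V(\psi_\pm\star e_{k_\pm},\,e_{-k_\pm}\star\psib_\pm).
\]
For chiral potentials we allow all $k$. For invariant ones we require $k_+=k_-$. In both cases $V^k$ conserves momentum, since each shifted $\psi$ is matched by a shifted $\psib$. We write $\partial^\nu V=\partial_k^\nu V^k|_{k=0}$. A shift translates the symbol of a quadratic potential or of a covariance, so there $\partial^\nu$ is the ordinary derivative. \emph{The currents $J_\pm$ do not change under shifts.}

Changing variables in the loop integrals gives, graph by graph,
\begin{equation}\label{shiftcov}
 \big(\cS_{C,C'}(V)\big)^k=\cS_{C^k,C'^k}(V^k).
\end{equation}
This holds only in infinite volume, which is why we let $L\to\infty$ first.

The norms at scale $j$ of a potential and of a covariance supported in $B(\La_j)$ are
\[
 \|V\|_j=\La_j^{-3/2}\sum_{|\nu|\le5}\frac{\La_j^{|\nu|}}{\nu!}\,\|\partial^\nu V\|_{\La_j,R\La_j^{1/2}},\qquad
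 \|C\|_j=\La_j\sum_{|\nu|\le5}\frac{\La_j^{|\nu|}}{\nu!}\,\|\partial^\nu C\|_{\cM}.
\]
The norm of a chiral potential dominates its norm as an invariant potential. A potential given at scale $j$ restricts to every lower scale, and the definition gives
\begin{equation}\label{pc}
 \|V^{(n)}\|_i\le(\La_i/\La_j)^{(n-4)/2}\,\|V^{(n)}\|_j\qquad(i\le j).
\end{equation}
This is the degree of convergence $n-4$ of \cite{VT}. Let $\|V\|'_j$ be the norm obtained by replacing $R$ with $R/4$. Then
\[
 \|V\|_{j-1}\le64\,\|V\|_j',\qquad \|V^{(n)}\|_j=4^{n-1}\|V^{(n)}\|'_j .
\]

\begin{lemma}\label{twopoint}
(a) If $\sigma$ is quadratic and invariant and $\sigma(0)=0$, then $\|\sigma\|_i\le K_0\|\sigma\|_j$ for $i\le j$. Every chiral $\sigma$ vanishes at $0$.

(b) For chiral $\sigma_j$ with $\|\sigma_j\|_j$ small, $C_j$ and $C_j^0$ are holomorphic in $\sigma_j$. They satisfy
\[
 \|C_j\|_j,\ \|C_j^0\|_j\le K_0,\qquad\|C_j-C_j^0\|_j\le K_0\La_j^{-1}.
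\]
\end{lemma}

\begin{proof}
(a) The terms with $\nu\neq0$ in the norm do not grow under restriction. For $\nu=0$ and $i<j$, use \eqref{mikhlin} and $|\sigma(p)|\le|p|\sup|\partial\sigma|$. A chiral symbol is diagonal and transforms like $D^0$ under rotations, so it is odd.

(b) Expand \eqref{slice}, or $C_0$, in a Neumann series in $\sigma_j$. On the support of the slice, $D^{-1}$ and $(D^0)^{-1}$ agree with smooth compactly supported symbols. Their derivatives of order $|\nu|$ are $O(\La_j^{-1-|\nu|})$, and those of their difference are $O(\La_j^{-2-|\nu|})$. Conclude with \eqref{mikhlin}, submultiplicativity and the Leibniz rule.
\end{proof}

Fix $b$ larger than twice the norm at scale $j$ of all the slices $C_j,C_{j-1},C_j^0,C^0_{j-1}$ of this lemma. It does not depend on $j$ or $R$.

\begin{lemma}[One step]\label{step}
For $R$ large there is $\delta>0$ with the following property, for all $j\ge0$. On the set $\|V\|_j<\delta$, $\|C\|_j<b$, $\|C'\|_j<b$, the map $(V,C,C')\mapsto\cS_{C,C'}(V)$ is holomorphic, and
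\[
 \|\cS_{C,C'}(V)\|'_j\le K\|V\|_j,\qquad\|\cL_{C'}V-V\|'_j\le K_0R^{-1}\|V\|_j .
\]
This holds in the invariant class and in the chiral class.

If the shift derivatives are omitted from the norms, it also holds with sources, without symmetry, and for $\cS^L$ with $L\ge L_0(\La_j)$. In these norms $\cS^L(V^L)\to\cS(V)$ whenever $V^L\to V$.
\end{lemma}

\begin{proof}
Omit first the shift derivatives. In Lemma~\ref{treelemma} we have $c\le K_0/\La_j$ and $\kappa\le K_0\La_j^{1/2}$. Take $R$ so large that $\kappa\le h'=R\La_j^{1/2}/8$. The three maps composing $\cS$ lose at most $3\kappa+h'$ in radius, which leaves more than $R\La_j^{1/2}/4$. The condition in (b) holds when $\|V\|_j$ is small. The bound on $\cL_{C'}-1$ follows from (a) and from
\[
 (R/4+x)^n-(R/4)^n\le xR^{n-1}\qquad(0\le x\le R/4).
\]
The series are normally convergent series of polynomials, hence holomorphic. The maps $\cS^L$ are bounded uniformly in $L$, hence locally equi-Lipschitz. This gives the last statement.

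To include the derivatives, replace $V^k,C^k,C'^k$ by their Taylor polynomials of degree $5$. Let $k$ be complex, with all coordinates of modulus at most $\La_j$. The norms of these polynomials without derivatives are at most $\|V\|_j,\|C\|_j,\|C'\|_j$. By \eqref{shiftcov}, their image under $\cS$ has the same Taylor coefficients up to order $5$ as $\cS_{C,C'}(V)^k$. Cauchy's estimate bounds these coefficients, term by term in the series, at the cost of a numerical factor. The same argument applies to $\cL_{C'}-1$.
\end{proof}

The linear part of $\cS_{C,C'}$ is $\cL=\cL_{C'}$. We write its quadratic part as $\cQ(V,V)$, with $\cQ$ symmetric and bilinear. By Cauchy's estimate,
\begin{equation}\label{taylor}
 \|\cQ(V,V')\|_j'\le K\|V\|_j\|V'\|_j,\qquad\|\cS(V)-\cL V-\cQ(V,V)\|_j'\le K\|V\|_j^3 .
\end{equation}
Explicitly, $\cQ(V,V)$ is $-\frac12$ times the sum of the contractions between two copies of $\cL V$. The lines joining the two copies contribute
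\begin{equation}\label{lines}
 \prod_l(C+C')_l-\prod_lC'_l .
\end{equation}

\subsection{Localization}

A chiral quartic potential is the sum of a \emph{mixed} part, with two legs of each chirality, and a \emph{pure} part, whose terms have four legs of the same chirality. For an $N\times N$ matrix $A$ put
\[
 \cJ_\pm(A,q)=\int\tr(\psib_\pm\star Ae_q\star\psi_\pm)=-\tr A\hat J_\pm(-q).
\]
Let $P$ be the flip of $\mathbb C^N\otimes\mathbb C^N$ and $\one$ the identity. For a radial function $r$ with values in their span, define
\[
 E(r)=\int_q\big(\cJ_+(\cdot,q)\otimes\cJ_-(\cdot,-q)\big)\big(r(q)\big).
\]
Thus $E(P)=\int\tr(J_+\star J_-)$, and \eqref{four} is $E\big(gP-N^{-1}(g-\bar g)\one\big)$. We use two norms for such functions:
\[
 \|r\|_j=\|r\|_{\cM(2\La_j)},\qquad[r]_j=\max_{0\le i\le j}\La_i^{-1}\|r\|_{L^2(B(2\La_i))}.
\]
Note that $[r]_j\le K_0\sup_{B(2\La_j)}|r|$ and $[r]_j\le\|r\|_{L^2(B(2\La_j))}$.

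The potential $E(r)$ is shift invariant. Its force is obtained by applying the multiplier $r$ to a product of two fields and multiplying by the third. Hence $\|E(r)\|_j\le K\|r\|_j$.

By the symmetries, every mixed potential $S$ has the same form as $E(r)$, with $r(q)$ replaced by a function $s(q;p_+,p_-)$. Here $p_\pm$ is the momentum of the field $\psi_\pm$ in $\cJ_\pm$. We define
\[
 (\Loc S)(q)=s(q;0,0).
\]
The dependence on $q$ is kept in full. We cannot expand in $q$, since that is where UV/IR mixing takes place.

\begin{lemma}\label{loc}
For mixed $S$ and $i<j$,
\[
 \|\Loc S\|_{\cM(\La_j)}\le K\|S\|_j,\qquad\|S-E(\Loc S)\|_i\le K\frac{\La_i}{\La_j}\|S\|_j .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be any operator field, and $a_1,a_2,a_3$ a CAR family. Evaluate the force conjugate to $\psib_+$ on three fields with one non-zero component each:
\[
 \psi_+=U_{p_+}\otimes a_1,\qquad\psi_-=U_{p_-}\otimes a_2,\qquad\psib_-=U_{p_-}^*\Phi\otimes a_3 .
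\]
The product $\psi_-\psib_-$ is $\Phi\otimes a_2a_3$. So the result is, up to a constant, an entry of the multiplier $s(\cdot;p_+,p_-)$ applied to $\Phi$, times $U_{p_+}\otimes a_1a_2a_3$. Taking $p_\pm=0$ proves the first bound.

A shift replaces $s(q;p_+,p_-)$ by $s(q;p_++k_+,p_-+k_-)$. The same argument applied to $\partial^\nu S$ therefore gives
\[
 \|\partial_p^\nu s(\cdot;p_+,p_-)\|_{\cM(\La_j/2)}\le K\La_j^{-|\nu|}\|S\|_j\qquad(|\nu|\le5,\ |p_\pm|\le\La_j/2).
\]

When three legs of $S$ are in $B(\La_i)$, we have $|q|\le2\La_i$ and $|p_\pm|\le3\La_i$. We may thus replace the kernel of $S-E(\Loc S)$ by
\[
 \big(s(q;p_+,p_-)-s(q;0,0)\big)\,\chi(p_+/6\La_i)\,\chi(p_-/6\La_i).
\]
View this as a function of $(p_+,p_-)\in\R^4$ with values in the multipliers on $B(2\La_i)$. Its derivatives of order $|\nu|\le5$ are bounded by $K\La_i^{-|\nu|}(\La_i/\La_j)\|S\|_j$. It is therefore a Fourier integral
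\[
 \int d^4x\;e^{ip_+\cdot x_++ip_-\cdot x_-}\,r_x(q),\qquad\int d^4x\,\|r_x\|_i\le K\frac{\La_i}{\La_j}\|S\|_j .
\]
Each term is $E(r_x)$ with $\psi_\pm$ translated by $x_\pm$, and translations are isometries. This bounds the term $\nu=0$ of the norm. For $\nu\ne0$ we have $\partial^\nu E(\Loc S)=0$, and $\partial^\nu S$ gains $(\La_i/\La_j)^{|\nu|}$ by the definition of the norms.
\end{proof}

\section{Renormalization}\label{sec:ren}

We first solve an auxiliary massless flow, which is chiral. The mass is then added as a perturbation which decays geometrically in the ultraviolet. Set
\[
 \beta=\frac{N\log16}{2\pi},\qquad\gamma_j=\Big(\frac1g+\beta j\Big)^{-1},\qquad\eps=\frac1{20}.
\]
For $a>0$, comparison with integrals gives
\begin{equation}\label{sums}
 \sum_{i>j}\gamma_i^{1+a}\le\frac{\gamma_j^a}{a\beta},\qquad\sum_{1\le i\le j}\gamma_i^{1-a}\le\frac{K_0}{a}\gamma_j^{-a}.
\end{equation}
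We shall use twice the following consequence of Cauchy's estimate. A holomorphic map from the open unit ball of a Banach space into the ball of radius $1/4$ is a contraction on the ball of radius $1/2$. It thus has a unique fixed point, which depends holomorphically on parameters.

\subsection{The four-point function at one loop}

Here $\cL$ and $\cQ$ belong to $\cS_j^0$, with small chiral $\sigma_j$ and $\sigma_{j-1}$.

\begin{lemma}\label{oneloop}
Let $E=E(r)$ with $r=\lambda P+y$ and $\lambda\in\mathbb C$. Let $H$ be pure, and $0\le i<j$.
\begin{enumerate}
\item[(a)] $\cL E=E$. The sextic parts of $\cQ(E,E)$ and $\cQ(E,H)$ vanish at scale $j-2$. The quartic part of $\cQ(E,H)$ is mixed.
\item[(b)] The pure quartic part of $\cQ(E,E)$ has norm at most $K(\La_i/\La_j)\|r\|_j^2$ at scale $i$.
\item[(c)] Applying $\Loc$ to the mixed quartic part of $\cQ(E,E)$ gives $\ell P+u_1+u_2+u_3$. With $\varrho=|\lambda|(|\lambda|+[y]_j)$, these terms satisfy
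\begin{gather*}
 |\ell-\beta\lambda^2|\le K|\lambda|^2\big(\|\sigma_j\|_j+\|\sigma_{j-1}\|_{j-1}\big)+K|\lambda|[y]_j,\qquad\|u_1\|_i\le K\varrho\,\La_i/\La_j,\\
 \|u_2\|_i\le K\varrho,\qquad[u_2]_i\le K\varrho/\La_j,\qquad\|u_3\|_i\le K[y]_j\|y\|_j,\qquad\sup_{B(\La_j)}|u_3|\le K[y]_j^2 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_\pm$ and $c'_\pm$ be the diagonal entries of $C_j^0$ and $C_{j-1}^0$. They transform like $1/d_\pm$ under rotations. In particular they are odd.

(a) A self-contraction of $E$ is proportional to $\int_kc'_\pm(k)=0$. By \eqref{lines}, a sextic term consists of two vertices joined by one line $C^0_j$. At scale $j-2$ this line has momentum at most $3\La_{j-2}<\La_{j-1}/2$, so it vanishes. If $H$ has only legs of one chirality, the two legs of $E$ of the other chirality must be external. This proves the last claim.

The quartic part of $\cQ(E,E)$ has two lines. Their symbol is
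\[
 w_{st}(k,k')=(c_s+c_s')(k)\,(c_t+c_t')(k')-c_s'(k)\,c_t'(k'),\qquad s,t=\pm .
\]
It is supported in $B(\La_j)^2$ and odd in each argument. Its derivatives of order $|\nu|\le5$ are $O(\La_j^{-2-|\nu|})$.

(b) Contract the two legs of chirality $-$. The Moyal phases cancel. The result has the form of $E$ with two currents $\cJ_+$. Its coefficient is bilinear in $r(q)$ and $r(-q)$, and carries the factor $\int_kw_{--}(k,k+q)$. This factor vanishes at $q=0$, because $w_{--}$ changes sign under a rotation by $\pi/2$. By \eqref{mikhlin} its multiplier norm on $B(2\La_i)$ is $O(\La_i/\La_j)$. The potential is shift invariant, so we conclude as for $E(r)$. The other chirality is identical.

(c) One contraction of $\cJ_\pm(A,k)\cJ_\pm(A',k')$ gives
\[
 \int\tr\psib_\pm\star Ae_k\star c_\pm\big(A'e_{k'}\star\psi_\pm\big)
\]
plus the term with $(A,k)$ and $(A',k')$ exchanged. The four products of such terms are equal in pairs, which cancels the factor $\frac12$. Put the momenta of $\psi_\pm$ to zero. The phases of the two chiralities cancel in one pair and add up in the other. With $w=w_{+-}$, the result is
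\begin{equation}\label{box}
 \int_kw(k,q-k)\;r(q-k)\circ r(k)\;+\;\int_kw(k,k)\,e^{-i\theta q\wedge k}\;r(q-k)\,r(k).
\end{equation}
Here $(A\otimes B)\circ(A'\otimes B')=AA'\otimes B'B$, so that
\[
 P\circ P=NP,\qquad P\circ\one=\one\circ P=P,\qquad P^2=\one .
\]
For $\sigma_j=\sigma_{j-1}=0$ we have $w(k,k)=-(\chi_j^2-\chi_{j-1}^2)(k)/|k|^2$, because $(\chi_j-\chi_{j-1})\chi_{j-2}=0$. In general, therefore,
\begin{equation}\label{beta}
 \int_kw(k,k)=-\int_kw(k,-k)=-\frac\beta N+O\big(\|\sigma_j\|_j+\|\sigma_{j-1}\|_{j-1}\big).
\end{equation}

Let $u_3$ be the part of \eqref{box} which is quadratic in $y$. The bound on $\sup|u_3|$ is the Cauchy--Schwarz inequality. For the bound on $\|u_3\|_i$, fix $k$, take the multiplier norm in $q$, and use $\int_{B(2\La_j)}|y|\le K\La_j^2[y]_j$.

The rest of the first integral is
\[
 u(q)=\lambda\int_k\Big(N\lambda\,w(k,q-k)\,P+\big(w(k,q-k)+w(q-k,k)\big)\,P\circ y(k)\Big).
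\]
It is a multiple of $P$, and $|\partial^\nu u|\le K\varrho\La_j^{-|\nu|}$. Define $\ell P=u(0)$ and $u_1=u-u(0)$. Their bounds follow from \eqref{beta} and \eqref{mikhlin}.

The rest of the second integral is
\begin{equation}\label{u2}
 u_2(q)=\lambda\int_kw(k,k)\,e^{-i\theta q\wedge k}\big(\lambda\one+Py(k)\big)+\lambda\int_kw(q-k,q-k)\,e^{i\theta q\wedge k}\,y(k)P .
\end{equation}
For $|q|\le\La_j$, only $|k|\le2\La_j$ contributes. In the last term, expand $w(q-k,q-k)$ in characters; the total weight is $O(\La_j^{-2})$. Then $u_2$ is a superposition of Fourier transforms, evaluated at $\theta q$ rotated by $\pm\pi/2$ and multiplied by characters of $q$. The transformed functions have total $L^1$ norm at most $K\varrho$, which bounds $\|u_2\|_i$. Their total $L^2$ norm is at most $K\varrho/\La_j$. Plancherel's theorem then bounds $[u_2]_i$.
\end{proof}

The term $u_2$ is the critical one. The factor $1/\La_j$ in $[u_2]_i$ is the only place where we gain from a Moyal oscillation.

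\subsection{The massless flow}

We look for chiral $\sigma_j$, and chiral potentials $G_j$ without quadratic part, such that
\begin{equation}\label{flow0}
 G_{j-1}=\cS^0_j(G_j)-(\sigma_{j-1}-\sigma_j),\qquad1\le j\le\rho .
\end{equation}
We write
\[
 G_j=E_j+I_j+H_j+T_j+Y_j,\qquad E_j=E(\lambda_jP+y_j).
\]
Here $I_j$ is mixed with $\Loc I_j=0$, and $H_j$ is pure. The potential $T_j$ is sextic and vanishes at scale $j-1$, and $Y_j$ has degree at least $6$.

Let $\cL,\cQ$ belong to $\cS^0_j$, and define
\begin{align*}
 \cO_j&=\cS_j^0(G_j)-\cL G_j-\cQ(E_j,E_j)-2\cQ(E_j,H_j),\\
 \cN_j&=\cQ(E_j,E_j)+2\cQ(E_j,H_j)+(\cL-1)(I_j+H_j+Y_j)+\cO_j .
\end{align*}
Since $C^0_{j-1}$ is supported in $B(\La_{j-1})$, $\cL T_j$ vanishes at scale $j-1$. At that scale, therefore,
\[
 \cS_j^0(G_j)=E_j+I_j+H_j+Y_j+\cN_j .
\]
Let $\ell_j$ be the number $\ell$ of Lemma~\ref{oneloop} for $E_j$. Equation \eqref{flow0} follows from the system
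\begin{equation}\label{system}
\begin{aligned}
 \lambda_{j-1}&=\lambda_j+\ell_j,& y_{j-1}&=y_j+\Loc\cN_j^{\rm mixed}-\ell_jP,\\
 \sigma_{j-1}&=\sigma_j+\cN_j^{(2)},& I_{j-1}&=I_j+\cN_j^{\rm mixed}-E(\Loc\cN_j^{\rm mixed}),\\
 H_{j-1}&=H_j+\cN_j^{\rm pure},& T_{j-1}&=\big(\cQ(E_j,E_j)+2\cQ(E_j,H_j)\big)^{(6)},\\
 Y_{j-1}&=(\cL Y_j+\cO_j)^{(\ge6)}.
\end{aligned}
\end{equation}

Let $x_j$ be the collection of the unknowns at scale $j$, with $\lambda_j$ measured from $\gamma_j$. Define its norm $|x_j|$ as the largest of
\begin{equation}\label{weights}
 \frac{2|\lambda_j-\gamma_j|}{\gamma_j},\quad\frac{\|y_j\|_j}{\gamma_j^{1-\eps}},\quad\frac{[y_j]_j}{\gamma_j^{2-8\eps}},\quad\frac{\|\sigma_j\|_j}{\gamma_j^{1-7\eps}},\quad\frac{\|I_j\|_j}{\gamma_j^{2-3\eps}},\quad\frac{\|T_j\|_j}{\gamma_j^{2-3\eps}},\quad\frac{\|H_j\|_j}{\gamma_j^{2-6\eps}},\quad\frac{\|Y_j\|_j}{\gamma_j^{3-5\eps}} .
\end{equation}
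The boundary conditions are $\lambda_0=g$ and the value $z$ of all the components of $x_\rho$ other than $\lambda_\rho$. All unknowns are complex.

\begin{prop}\label{massless}
For $R$ large there is $\delta_1>0$ with the following property. For small $g>0$, every $\rho$ and $|z|<\delta_1$, the system \eqref{system} has a unique solution with $\max_j|x_j|<1$. It is holomorphic in $z$, and
\begin{equation}\label{improved}
 |x_j|\le K(\gamma_j^\eps+|z|),\qquad|\lambda_j-\gamma_j|\le K\gamma_j^{2-8\eps}.
\end{equation}
\end{prop}

\begin{proof}
Given a sequence $x$ with $\max_j|x_j|<1$, compute $\cL,\cO_j,\cN_j,\ell_j$ from it. We define a new sequence as follows. For $y,\sigma,I,H$, sum the increments in \eqref{system} downwards from the boundary value $z$. Define $T$ by its formula. Define $Y$ by running its linear recursion downwards from $z$. Finally put
\[
 \frac1{\lambda_j^{\rm new}}=\frac1g+\sum_{i=1}^j\Big(\frac1{\lambda_i}-\frac1{\lambda_i+\ell_i}\Big).
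\]
The fixed points of this holomorphic map are exactly the solutions. We show that the new sequence satisfies \eqref{improved}. For small $g$ and $\delta_1$ the map then takes values in the ball of radius $1/4$, which proves the proposition.

By \eqref{pc} and Lemmas~\ref{twopoint} and~\ref{loc}, restriction to lower scales is bounded on each component of $z$. Since $\gamma_j$ decreases, $z$ contributes at most $K|z|$ to $|x_j^{\rm new}|$. We omit this contribution below.

We have $\|G_i\|_i\le K\gamma_i^{1-\eps}$. By \eqref{taylor} and \eqref{weights},
\begin{equation}\label{sources}
 \|\cQ(E_i,E_i)\|_i'\le K\gamma_i^{2-2\eps},\qquad\|\cQ(E_i,H_i)\|_i'\le K\gamma_i^{3-7\eps},\qquad\|\cO_i\|_i'\le K\gamma_i^{3-4\eps}.
\end{equation}
The potential $(\cL-1)(I_i+H_i)$ is quadratic, of norm at most $K\gamma_i^{2-6\eps}$. The potential $(\cL-1)Y_i$ has primed norm at most $K\gamma_i^{3-5\eps}$. We now take the components in turn, using \eqref{sums}.

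\emph{Degree six and more.} By \eqref{sources} and Lemma~\ref{oneloop}(a), the new $T_j$ lies in its subspace and has norm at most $K\gamma_j^{2-2\eps}$. By \eqref{pc} and Lemma~\ref{step}, the map $Y\mapsto(\cL Y)^{(\ge6)}$ from scale $i$ to scale $i-1$ has norm at most $\frac1{16}+K_0/R\le\frac12$. So the new $Y_j$ has norm at most $K\gamma_j^{3-4\eps}$.

\emph{Two-point function.} We have $\|\cN_i^{(2)}\|_i\le K\gamma_i^{2-6\eps}$. By Lemma~\ref{twopoint}(a), the new $\sigma_j$ has norm at most $K\gamma_j^{1-6\eps}$.

\emph{Mixed remainder.} By Lemma~\ref{loc}, the new $I_j$ has norm at most
\[
 K\sum_{i>j}\frac{\La_j}{\La_i}\gamma_i^{2-2\eps}\le K\gamma_j^{2-2\eps}.
\]

\emph{Pure part.} By Lemma~\ref{oneloop}(a), $\cQ(E_i,H_i)$ does not contribute. By Lemma~\ref{oneloop}(b), the new $H_j$ has norm at most
\[
 K\sum_{i>j}\Big(\frac{\La_j}{\La_i}\gamma_i^{2-2\eps}+\gamma_i^{3-5\eps}\Big)\le K\gamma_j^{2-5\eps}.
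\]

\emph{The function $y$.} Its increment at step $i$ is $u_1+u_2+u_3+u_4$. The first three terms are those of Lemma~\ref{oneloop}(c), with $\varrho\le K\gamma_i^2$. The term $u_4$ is the localization of the other mixed terms of $\cN_i$, so its multiplier norm is at most $K\gamma_i^{3-7\eps}$. Hence
\begin{align*}
 \|y_j^{\rm new}\|_j&\le K\sum_{i>j}\big(\gamma_i^2+\gamma_i^{3-9\eps}\big)\le K\gamma_j,\\
 [y_j^{\rm new}]_j&\le K\sum_{i>j}\Big(\frac{\La_j}{\La_i}\gamma_i^2+\frac{\gamma_i^2}{\La_i}+\gamma_i^{4-16\eps}+\gamma_i^{3-7\eps}\Big)\le K\gamma_j^{2-7\eps}.
\end{align*}

\emph{The coupling.} Lemma~\ref{oneloop}(c) gives
\begin{equation}\label{ell}
 \ell_i=\beta\lambda_i^2+O(\gamma_i^{3-8\eps}).
\end{equation}
Each term in the sum defining $1/\lambda_j^{\rm new}$ is therefore $\beta+O(\gamma_i^{1-8\eps})$. So $1/\lambda_j^{\rm new}=1/\gamma_j+O(\gamma_j^{-8\eps})$, which is the second bound in \eqref{improved}.

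Each of these estimates improves on its weight in \eqref{weights} by at least a factor $K\gamma_j^\eps$.
\end{proof}

\subsection{The mass}

We keep the $\sigma_j$ of Proposition~\ref{massless} and solve \eqref{flow} in the form $\hat V_j=G_j+\Delta_j$, with $\Delta_j$ invariant. The equation becomes
\begin{equation}\label{massflow}
 \Delta_{j-1}=\Delta_j+\cE_j,\qquad\cE_j=\cS_j(G_j+\Delta_j)-\cS_j^0(G_j)-\Delta_j .
\end{equation}
Let $\pi V$ be the quadratic potential whose constant symbol is the value of $V^{(2)}$ at $p=0$. By invariance it is a combination of the two mass terms of \eqref{bare}. The boundary conditions are $\pi\Delta_0=0$ and $(1-\pi)\Delta_\rho=z'$.

\begin{prop}\label{massive}
Let $a\in\{1/2,2/3\}$. For $R$ large, $\delta_1$ and $g$ small, $|z|<\delta_1$ and $\|z'\|_\rho<\delta_1g^{1-2\eps}\La_\rho^{-a}$, the system \eqref{massflow} has a unique solution with
\[
 \|\Delta_j\|_j<g^{1-2\eps}\La_j^{-a}\qquad(0\le j\le\rho).
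\]
It is holomorphic in $(z,z')$. If $z'=0$, then $\|\Delta_0^{(\ge4)}\|_0\le Kg^{2-4\eps}$.
\end{prop}

\begin{proof}
Let $\cL$ be the linear part of $\cS_j$, and write
\[
 \cE_j=\big[\cS_j(G_j+\Delta_j)-\cS_j(G_j)-\cL\Delta_j\big]+(\cL-1)\Delta_j+\big[\cS_j(G_j)-\cS_j^0(G_j)\big].
\]
Lemma~\ref{step}, Lemma~\ref{twopoint}(b) and Cauchy's estimate give, on the stated ball,
\[
 \|\cE_j\|_j'\le\big(Kg^{1-2\eps}+K_0/R\big)\|\Delta_j\|_j+Kg^{1-\eps}\La_j^{-1}
 \le\big(Kg^\eps+K_0/R\big)\,g^{1-2\eps}\La_j^{-a}.
\]
The system with its boundary conditions is the fixed point equation
\[
 \Delta_j=-\sum_{i=1}^j\pi\cE_i+z'+\sum_{i=j+1}^\rho(1-\pi)\cE_i .
\]
We have $\|\pi\cE_i\|_j\le K_0(\La_i/\La_j)\|\cE_i\|'_i$ by scaling. For $j<i$, \eqref{pc} and Lemma~\ref{twopoint}(a) give $\|(1-\pi)\cE_i\|_j\le K_0\|\cE_i\|_i'$. Since $0<a<1$, both sums are geometric. The right side is thus bounded by
\[
 \big(Kg^\eps+K_0/R+K_0\delta_1\big)\,g^{1-2\eps}\La_j^{-a}.
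\]
Choose $R$, then $\delta_1$, then $g$, so that the bracket is below $1/4$.

For the last claim, consider degrees at least four. The first bracket in $\cE_j$ is $O(g^{2-4\eps}\La_j^{-a})$. The term $(\cL-1)\Delta_j$ involves only $\Delta_j^{(\ge6)}$. In the last bracket, the part linear in $G_j$ involves only $T_j+Y_j$, so this bracket is $O(g^{2-3\eps}\La_j^{-1})$. Hence
\[
 \|\Delta_{j-1}^{(\ge4)}\|_{j-1}\le2\|\Delta_j^{(\ge4)}\|_j+Kg^{2-4\eps}\La_j^{-1/2}.
\]
Since $\La_j^{1/2}=4^j$, the claim follows by iteration.
\end{proof}

\paragraph{The bare parameters}
Take $z=0$ and $z'=0$. Then $\sigma_\rho=0$, and $\hat V_\rho$ is $\lambda_\rho E(P)$ plus mass terms. Every self-contraction of $E(P)$ joins two neighbouring fields, so it produces only mass terms. Therefore $V_\rho=\cL_{-C_\rho}\hat V_\rho$ has the form \eqref{bare}. This defines $\lambda(\rho)=\lambda_\rho$ and $\mu_\pm(\rho)$. They are real by Appendix~\ref{app:real}. Part (iii) of Theorem~\ref{main} follows from \eqref{improved}.

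\begin{cor_placeholder}
\end{cor_placeholder}

\begin{lemma}\label{conv}
With these bare parameters, $\hat V_j$ and $\sigma_j$ converge in $\|\cdot\|_j$ as $\rho\to\infty$, for every $j$.
\end{lemma}

\begin{proof}
Let $\rho'>\rho$. The solution with cut-off $\rho'$, restricted to $j\le\rho$, solves the problem with cut-off $\rho$ for some boundary data $(z,z')$. By \eqref{improved}, $|z|\le K\gamma_\rho^\eps$. By Proposition~\ref{massive} with $a=2/3$, $\|z'\|_\rho\le Kg^{1-2\eps}\La_\rho^{-2/3}$.

For $a=1/2$, the solution is a bounded holomorphic function of the boundary data on the domain of that proposition. The point $(z,z')$ lies in this domain scaled down by $K(\gamma_\rho^\eps+\La_\rho^{-1/6})$. By uniqueness and the Schwarz lemma, the solutions with cut-offs $\rho$ and $\rho'$ differ at scale $j$ by at most $K(\gamma_\rho^\eps+\La_\rho^{-1/6})$. This tends to zero.
\end{proof}

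\subsection{The Schwinger functions}

We prove parts (i) and (ii) of Theorem~\ref{main}. In this subsection the norms contain no shift derivatives. Fix $n_0\le\rho$, and let the source $\zeta$ be carried by $B(\La_{n_0}/2)$. If $n_0=\rho$ it may be carried by any disc.

By \eqref{exact}, the source may be introduced at scale $n_0$. We replace $\hat V_{n_0}$ by $\hat V_{n_0}-t\int\zeta\phi$, with $t>0$, and continue the recursion \eqref{flow} with the same $\sigma_j$. The last map $\cS_0=\cR_{C_0}\cL_{-C_0}$ integrates the remaining field. At $\phi=0$ it gives $-\cW(t\zeta)$.

Consider first infinite volume. Without the source, the trajectory has norm at most $Kg^{1-2\eps}$, which is below $\delta/4$ for small $g$. By Lemma~\ref{step}, each step is Lipschitz on the ball of radius $\delta/2$, with a constant $A\ge1$ independent of $j$ and $\rho$. The source term has norm at most $Kt$. If $t$ is a small constant times $A^{-n_0-1}$, the trajectory with the source therefore stays in this ball. This defines continuous kernels $s_n^\rho$. Since norms dominate kernels, we get on the disc of the source
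\begin{equation}\label{growth}
 |s_n^\rho|\le K\,n!\;t^{-n}.
\end{equation}

Now run the same recursion on the torus, starting from $\cL^L_{C_\rho}V_\rho$, with the same covariances and the same $\sigma_j$. For fixed $\rho$ there are finitely many steps. By Lemmas~\ref{treelemma} and~\ref{step} and induction, each torus potential converges to its infinite volume counterpart. In particular, for large $L$, it lies in the domain of the next step.

The matrices $D+\chi_i\sigma_j$ are invertible, because $\|D(p)^{-1}\|=(1+|p|^2)^{-1/2}$ and $|\sigma_j(p)|\le K\|\sigma_j\|_j|p|$. So, by Lemma~\ref{treelemma}(b), the constants $c_j$ in \eqref{exact} and the last integral do not vanish. The partition function is thus non-zero, and on lattice momenta the recursion computes $s_n^{\rho,L}$. This proves (i). It also shows that $s_n^\rho$ does not depend on the choice of $n_0$.

For fixed $n_0$, $s_n^\rho$ is a continuous function of $\hat V_{n_0}$ and $\sigma_0,\dots,\sigma_{n_0}$, in the supremum norm on the disc. These converge by Lemma~\ref{conv}. Given momenta $p_i$, choose the smallest admissible $n_0$. Then $t^{-1}$ is polynomially bounded in $\max|p_i|$, and \eqref{growth} gives the bound in (ii). Every infinite volume step preserves the symmetries. This proves (ii).

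\subsection{The critical components}

It remains to prove (iv). Take $n_0=0$. Translating the last Gaussian integral shows that $\cW(\zeta)$ is the free term with covariance $C_0$, minus $\cS_0(\hat V_0)$ evaluated at the field $C_0\zeta$. Now
\[
 \cS_0(\hat V_0)=\hat V_0+O(g^{2-4\eps}),\qquad C_0=D^{-1}+O(g^{1-7\eps})\quad\text{on }B(1/2).
\]
This gives the statement on the two-point function. By \eqref{weights} and Proposition~\ref{massive}, the amputated four-point function is the kernel of $E(gP+y_0)$, up to $O(g^{2-8\eps})$.

We compute $y_0(q)$ for $|q|\le1$. It is the sum over $1\le j\le\rho$ of the increments $u_1+u_2+u_3+u_4$ from the proof of Proposition~\ref{massless}. The terms $u_1,u_3,u_4$ sum to $O(g^{2-7\eps})$. By \eqref{u2}, the term $u_2$ of step $j$ is
\[
 \lambda_j^2\,m_j(q)\,\one+O(\gamma_j^{3-8\eps}),\qquad m_j(q)=\int_kw(k,k)\,e^{-i\theta q\wedge k}.
\]
Equation \eqref{beta} and an integration by parts give, respectively,
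\[
 m_j(q)=-\frac\beta N+O\big(\gamma_j^{1-7\eps}+\theta|q|\La_j\big),\qquad m_j(q)=O\Big(\frac1{\theta|q|\La_j}\Big).
\]
Let $j(q)$ be the largest $j\le\rho$ with $\theta|q|\La_j\le1$, or $0$ if there is no such $j\ge0$. Use the first estimate for $j\le j(q)$ and the second for $j>j(q)$. With \eqref{ell} and \eqref{improved} we obtain
\[
 y_0(q)=-\frac\beta N\sum_{j=1}^{j(q)}\lambda_j^2\;\one+O(g^{2-8\eps})=-\frac1N\big(g-\gamma_{j(q)}\big)\one+O(g^{2-8\eps}).
\]
As $\rho\to\infty$, $\gamma_{j(q)}$ tends to $\bar g(q)+O(g^2)$, also for $q=0$. Since $2-8\eps>3/2$, the proof of Theorem~\ref{main} is complete.\qed

\section{Conclusion}

The chiral Gross--Neveu and Thirring models exist on the Moyal plane beyond perturbation theory. The only counterterms are the coupling and the two masses. The critical components need no subtraction. The slice $j$ contributes to them at order $\lambda_j^2$, and asymptotic freedom makes these contributions summable. What remains of UV/IR mixing is visible in \eqref{four}: at zero momentum transfer, the interaction of the two $U(1)$ currents vanishes to leading order.

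We have treated only small coupling, $\Omega=0$ and the two stable lines. The bounds of Section~\ref{sec:op} do not depend on the interaction. The independent shifts of the two chiralities, however, are special to these lines. For a general orientable interaction, terms with two broken faces also appear in the mass channel, and their flow would have to be controlled. Borel summability and dynamical mass generation are not addressed here.

\appendix

\section{Matrices of annihilation operators}\label{app:cas}

We prove Lemma~\ref{casimir}. Let $A=\sum|k\rangle\langle l|\otimes a_{kl}$ and $\mathsf E_{lm}=\sum_ka_{kl}^*a_{km}$. Then
\[
 A^*A=\sum_{l,m}|l\rangle\langle m|\otimes\mathsf E_{lm}.
\]
The $\mathsf E_{lm}$ represent $\mathfrak{gl}_d$ on Fock space. Consider an irreducible component, of highest weight $\nu_1\ge\dots\ge\nu_d$. The quadratic Casimir operator acts on it as
\[
 c(\nu)=\sum_i\nu_i(\nu_i+d+1-2i).
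\]
Each diagonal $\mathsf E_{ll}$ counts the particles in $d$ modes, so $\nu_1\le d$ by Pauli's principle.

The operators $\mathsf T_{lm}=1\otimes\mathsf E_{lm}-|m\rangle\langle l|\otimes1$ represent the tensor product with the dual of $\mathbb C^d$. On our component,
\[
 \sum_{l,m}\mathsf T_{lm}\mathsf T_{ml}=c(\nu)+d-2A^*A .
\]
The highest weights of this tensor product are obtained by lowering one $\nu_i$ by $1$. This lowers $c$ by $2\nu_i+d-2i$. The eigenvalues of $A^*A$ are therefore of the form $\nu_i+d-i$, and are at most $2d-1$.\qed

\section{Reality of the bare parameters}\label{app:real}

Let $p^*=(-p_1,p_2)$, and consider the antilinear involution $v(p)\mapsto\overline{v(p^*)}$ on kernels and symbols. It fixes $D$, $D^0$ and $\chi_j$. It also fixes the Moyal phases, since $p^*\wedge q^*=-p\wedge q$. It therefore preserves the symmetry classes and commutes with the Feynman rules, with $E$, $\Loc$ and $\pi$, and with the definition of $\ell_j$.

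Complex conjugation on $L^2(\R)$ sends $U_p$ to $U_{p^*}$. So the involution preserves all our norms. For real $g$ and $z=z'=0$, it maps the solutions of Propositions~\ref{massless} and~\ref{massive} to solutions of the same problems. By uniqueness it fixes them. Hence $\lambda(\rho)$ and $\mu_\pm(\rho)$ are real.

\end{document}
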